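\documentclass[10pt]{iopart}
\usepackage{iopams}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Binary reactive adsorbate on a quenched catalytic substrate]
{Binary Reactive Adsorbate on a Quenched Random Catalytic Substrate:
Absence of First-Order Condensation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equilibrium states of a monolayer of $A$ and $B$ monomers on a square lattice in which a fraction $q$ of the bonds, frozen at random positions, catalyzes the reaction $A+B\to\emptyset$. For annealed catalytic bonds, mean-field theory predicts lines of triple points, a tricritical point, and possibly staggered phases. We treat the quenched problem without approximation and determine all periodic equilibrium states for every $0<q<1$. If the two species are equivalent, there are at most two phases, which are mirror images of each other. Otherwise there is exactly one. Hence the coverage and the energy are continuous, and neither triple points nor staggered phases occur. The results hold at all temperatures if like particles attract and unlike particles do not. They also hold for $k_BT\le j/\ln2$ if the $A-B$ attraction does not exceed the common strength $j$ of the $A-A$ and $B-B$ attractions. In contrast to the Aizenman--Wehr theorem, they apply to observables to which the disorder does not couple.
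\end{abstract}

\section{Introduction}
\label{intro}

In a catalytically activated reaction, adsorbed particles react only where the substrate carries a catalyst. The yield therefore depends on how dense and how well mixed the adsorbed layer is. Since the work of Ziff, Gulari, and Barshad \cite{zgb} it has been known that both properties can change abruptly with the state of the vapor above the substrate.

Oshanin, Popescu, and Dietrich \cite{opd} introduced an equilibrium model in which the reaction $A+B\to\emptyset$ takes place on randomly placed catalytic bonds of density $q$. For \textit{annealed} disorder it is a spin $S=1$ model. Popescu, Dietrich, and Oshanin \cite{pdo} derived its mean-field phase diagram for a symmetric mixture. They found first-order condensation of a dilute mixed gas into a dense $A$-rich or $B$-rich layer, along a line of triple points ending at a tricritical point. They also suggested that staggered phases may occur. Quenched disorder, asymmetric mixtures, and the existence of staggered phases were left open. Since then the annealed model has been solved on tree-like lattices \cite{tree} and the quenched model on a chain \cite{chain}. We are not aware of results for the quenched model in two dimensions (2D).

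Heuristic and renormalization-group arguments \cite{iw,hb}, as well as simulations of spin-1 models \cite{malakis}, indicate that quenched bonds remove first-order transitions in 2D. Aizenman and Wehr \cite{aw} proved this for the density \textit{conjugate} to the random parameter. Quantitative versions are available for Gaussian disorder \cite{dhp} and for the random-bond Potts model \cite{su}. Uniqueness of the Gibbs state has recently been proved for the 2D hard-core gas with random activities \cite{hardcore} and for the 2D Widom--Rowlinson model in a random field \cite{jkk}. In the last three cases the disorder couples monotonically to the quantity which distinguishes the phases. A catalytic bond, however, couples only to $A-B$ pairs. At low temperatures these are rare in the gas and in both dense phases, and their number is not a monotonic function of the spins. Moreover, the disorder takes only two values, so that one cannot differentiate with respect to it. These theorems therefore do not decide whether the coverage jumps.

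Here we show that it does not, and we classify the periodic equilibrium states of symmetric and asymmetric mixtures in two broad ranges of the couplings. We add two steps to the Aizenman--Wehr argument. The first turns an identity for averaged logarithms into an identity for the full statistics of $A-B$ pairs. The second shows that these statistics determine the state of the monolayer, up to the exchange of $A$ and $B$.

Section~\ref{model} defines the model and states the results. In Sec.~\ref{free} we relate the free energy to the equilibrium states, and in Sec.~\ref{ineq} we derive the correlation inequalities we need. The results are proved in Sec.~\ref{quenched}. Section~\ref{diagram} compares them with the mean-field phase diagram, and Sec.~\ref{summary} gives a summary.

\section{Model of a reactive binary monolayer on a substrate with quenched catalytic bonds}
\label{model}

We consider the model of Ref.~\cite{pdo} on the square lattice $\mathbb{Z}^2$. The spin $\sigma_i=+1,-1,0$ indicates that site $i$ holds an $A$, holds a $B$, or is empty. The occupation numbers are $n_i^A$, $n_i^B$, and $n_i=\sigma_i^2$. For a bond $e=\langle ik\rangle$,
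\begin{equation}
\eta_e=n_i^An_k^B+n_i^Bn_k^A
\end{equation}
indicates an unlike pair. Each bond is catalytic ($\zeta_e=1$) with probability $q$ and inert ($\zeta_e=0$) otherwise, independently of the other bonds. The instantaneous reaction forbids unlike pairs on catalytic bonds. At temperature $T=1/(k_B\beta)>0$ a configuration thus has the weight
\begin{equation}
w(\sigma)=\prod_i e^{\beta(\mu_An_i^A+\mu_Bn_i^B)}
\prod_{e=\langle ik\rangle}W_e(\sigma_i,\sigma_k)\,,
\label{weight}
\end{equation}
where $W_e=1$ if one of the two sites is empty, and
\begin{eqnarray}
W_e(+,+)=a_A:=e^{\beta J_A}\,,\qquad W_e(-,-)=a_B:=e^{\beta J_B}\,,\nonumber\\
W_e(+,-)=W_e(-,+)=b_e:=(1-\zeta_e)\,e^{\beta J_{AB}}\,.
\end{eqnarray}
Positive couplings are attractive. The mixture is \textit{symmetric} if $J_A=J_B=:j$ and $\mu_A=\mu_B=:\mu$, and \textit{asymmetric} otherwise.

For a finite region $\Lambda$ with spins $\tau$ fixed outside, Eq.~(\ref{weight}) defines a partition function $Z_\Lambda^\tau$ and an average $\langle\cdot\rangle_\Lambda^\tau$. The values $\tau=0,+,-$ denote an empty, an all-$A$, and an all-$B$ exterior. A \textit{Gibbs state} $\rho$ for the substrate $\zeta$ is a probability measure whose conditional distributions in finite regions are $\langle\cdot\rangle_\Lambda^\tau$. It is \textit{pure} if it is not a mixture of other Gibbs states \cite{georgii}.

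A \textit{periodic state} $P$ is a joint distribution of $(\zeta,\sigma)$ with three properties: $\zeta$ is distributed as above; $P(\cdot\,|\zeta)$ is almost surely a Gibbs state for $\zeta$; and $P$ is invariant under a sublattice $\Gamma\subset\mathbb{Z}^2$ of translations of finite index. This definition admits staggered states of any period. A \textit{local observable} $X$ is a function of finitely many $\sigma_i$ and $\zeta_e$. It is \textit{even} if it is invariant under $\sigma\to-\sigma$. We write $\rho(X)$ and $P(X)$ for expectation values.

We treat two ranges of parameters:
\begin{eqnarray}
\fl\qquad\textrm{(I)}\qquad J_{AB}\le0\,,\quad J_A\ge0\,,\quad J_B\ge0\,;\\
\fl\qquad\textrm{(II)}\quad\ \ 2J_{AB}\le J_A+J_B\,,\quad
(J_A-J_B)(\mu_A-\mu_B)\ge0\,,\quad a_A+a_B\ge4\,.
\end{eqnarray}
Range (I) places no restriction on $T$, $\mu_A$, or $\mu_B$. For $J_A=J_B=j$, range (II) means $J_{AB}\le j$ and $k_BT\le j/\ln2$, with arbitrary chemical potentials.

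\medskip\noindent
\textbf{Theorem.} \textit{Let $0<q<1$ and assume (I) or (II).}

\noindent\textbf{(A)} \textit{An asymmetric mixture has exactly one periodic state. In range (I) it has, for almost every substrate, exactly one Gibbs state.}

\noindent\textbf{(B)} \textit{For a symmetric mixture the limits $\rho_\zeta^\pm=\lim_{\Lambda\uparrow\mathbb{Z}^2}\langle\cdot\rangle_\Lambda^\pm$ exist and are pure. Every periodic state has the form}
\begin{equation}
P(\cdot\,|\zeta)=p\,\rho_\zeta^++(1-p)\,\rho_\zeta^-
\label{mixture}
\end{equation}
\textit{with a constant $p\in[0,1]$. In particular, all periodic states are translationally invariant and agree on even observables.}

\noindent\textbf{(C)} \textit{Let $X$ be a local observable on which all periodic states agree, e.g., the coverage, the energy, or the difference between the densities of a species on two sublattices. For almost every substrate, the spatial average of $\langle X\rangle_\Lambda^\tau$ over a sublattice $\Gamma$ converges to $P(X)$ in growing squares $\Lambda$, uniformly in $\tau$. The value $P(X)$ is continuous in $q$, $T$, the chemical potentials, and the couplings.}

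\section{Free energy and equilibrium states}
\label{free}

Fix a sublattice $\Gamma$. Let $\Lambda_L=[-L,L]^2$, let $\mathcal{B}_L$ be the set of bonds with both ends in $\Lambda_L$, and put $N_L=|\Gamma\cap\Lambda_L|$ and $\langle\cdot\rangle_L=\langle\cdot\rangle^0_{\Lambda_L}$. For a local observable $X$, let $X_L$ be the sum of its $\Gamma$-translates supported in $\Lambda_L$. Positive constants $c,C$ may change from line to line, but they do not depend on $L$, $\zeta$, or $\tau$. The symbol $\E$ denotes the average over the disorder.

Whatever its neighbors are, a site is empty with probability at least $c$. Hence every Gibbs state, in finite or infinite volume, satisfies
\begin{equation}
\rho(\eta_e=0)\ge c\,.
\label{finite_energy}
\end{equation}

Let $V$ be a sum of terms supported in $\Lambda_L$, whose size, range, and number per site are bounded. Emptying the outermost layer of $\Lambda_L$ maps at most $3^{8L}$ configurations onto one. It lowers the weight $we^V$ by at most a factor $e^{CL}$, and the resulting weight does not depend on $\tau$. Therefore
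\begin{equation}
\left|\ln\left(Z^\tau_{\Lambda_L}\langle e^V\rangle^\tau_{\Lambda_L}\right)
-\ln\left(Z^0_{\Lambda_L}\langle e^V\rangle_L\right)\right|\le CL\,.
\label{surface}
\end{equation}
Combining this bound, its special case $V=0$, and Jensen's inequality gives
\begin{equation}
\rho(V)\le\ln\rho(e^V)\le\ln\langle e^V\rangle_L+CL
\label{jensen}
\end{equation}
for every Gibbs state $\rho$ and for every $\rho=\langle\cdot\rangle^\tau_{\Lambda_L}$.

Making an inert bond $e$ catalytic transforms a Gibbs state $\rho$ into $\rho(\cdot\,|\eta_e=0)$. We denote this joint change of $(\zeta,\rho)$ by $T_e$. Following Ref.~\cite{aw}, we use random Gibbs states which respect this transformation. A \textit{metastate} $\nu$ is a $\Gamma$-invariant distribution of pairs $(\zeta,\rho)$, with the given distribution of $\zeta$ and with $\rho$ a Gibbs state for $\zeta$, such that
\begin{equation}
\E_\nu[\Phi(\zeta,\rho)\,|\,\zeta_e=1]=\E_\nu[\Phi(T_e(\zeta,\rho))\,|\,\zeta_e=0]
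\label{covariance}
\end{equation}
for all $e$ and all continuous $\Phi$. The pairs form a compact metric space, on which $T_e$ is continuous by Eq.~(\ref{finite_energy}). The set of metastates is thus weakly compact. Each metastate defines a periodic state through $P(X)=\E_\nu\rho(X)$.

Let $h(X)$ be the supremum of $P(X)$ over all $\Gamma$-invariant periodic states, and put $\epsilon=L^{-1/2}$.

\medskip\noindent
\textbf{(i)} \textit{For every local observable $X$, the supremum $h(X)$ is attained by a metastate, and}
\begin{equation}
\lim_{L\to\infty}\frac{1}{\epsilon N_L}\,\E\ln\langle e^{\epsilon X_L}\rangle_L=h(X)\,.
\label{tangent}
\end{equation}

Since $L/(\epsilon N_L)\to0$, Eq.~(\ref{jensen}) with $\rho=P(\cdot\,|\zeta)$ shows that the lower limit is at least $h(X)$. For the converse, let $\rho_L$ be $\langle\cdot\rangle_L$ reweighted by $e^{\epsilon X_L}$. By convexity, $\ln\langle e^{\epsilon X_L}\rangle_L\le\epsilon\rho_L(X_L)$. Shift $(\zeta,\rho_L)$ by a uniformly chosen vector of $\Gamma\cap\Lambda_L$, and take a weak limit $\nu$ along a subsequence which realizes the upper limit in Eq.~(\ref{tangent}). The random shift makes $\nu$ invariant under $\Gamma$. The Gibbs conditions in any fixed region away from the boundary, as well as the transformation rule $T_e$, hold for $\rho_L$ up to factors $1+O(\epsilon)$. Hence $\nu$ is a metastate, and the upper limit is at most $\E_\nu\rho(X)\le h(X)$. This proves (i).

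\section{Correlation inequalities for a fixed substrate}
\label{ineq}

We use two classical results. First, let $\omega$ range over a product of finite ordered sets, and let positive weights obey the lattice condition $w(\omega\vee\omega')w(\omega\wedge\omega')\ge w(\omega)w(\omega')$. Then increasing functions are positively correlated (FKG inequality \cite{fkg}). If the condition holds jointly in $\omega$ and the boundary values, averages of increasing functions increase with the boundary values \cite{holley}.

Second, consider Ising spins $s_i=\pm1$ with nonnegative couplings and fields, and let $s_D=\prod_{i\in D}s_i$. Then $\langle s_D\rangle\ge0$ and $\langle s_Ds_{D'}\rangle\ge\langle s_D\rangle\langle s_{D'}\rangle$, and reversing the signs of some couplings or fields cannot increase $|\langle s_D\rangle|$ (Griffiths inequalities \cite{ginibre}).

From these we derive two statements, valid for every $\zeta$. In the finite-volume inequalities we may assume $b_e>0$, because the case $b_e=0$ follows by continuity.

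\medskip\noindent
\textbf{(ii)} \textit{In each of the ranges (I) and (II) there is a translationally invariant family $\mathcal{U}$ of site and bond observables, finitely many per site, whose linear span contains every $\eta_e$ and for which}
\begin{equation}
\ln\langle e^{V+U'}\rangle_L+\ln\langle e^{V+U''}\rangle_L
\le\ln\langle e^{V+U'+U''}\rangle_L+\ln\langle e^{V}\rangle_L\,.
\label{supermodular}
\end{equation}
\textit{Here $U'$ and $U''$ are nonnegative combinations of members of $\mathcal{U}$, and $-V$ is a nonnegative combination of the $\eta_e$, all supported in $\Lambda_L$.}

\medskip\noindent
\textbf{(iii)} \textit{In range (I), and for symmetric mixtures in range (II), the limits $\rho^\pm_\zeta$ exist, are pure Gibbs states, and commute with translations of $\zeta$.}

\medskip
To prove Eq.~(\ref{supermodular}) it suffices to show that members of $\mathcal{U}$ are positively correlated after reweighting by $e^{V+xU'+yU''}$, with $0\le x,y\le1$. The covariance of $U'$ and $U''$ equals $\partial_x\partial_y\ln\langle e^{V+xU'+yU''}\rangle_L$, and one integrates over $x$ and $y$.

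\subsection{The case of no attraction between unlike particles: range (I)}

We order the states of a site as $B<\textrm{empty}<A$, as in Ref.~\cite{lm}. Then $n_i^A$ is increasing and $n_i^B$ is decreasing. Thus $n_i^An_k^A$, $n_i^Bn_k^B$, and $-n_i^An_k^B$ are supermodular. In range (I), $\ln w$ is a nonnegative combination of these terms plus single-site terms, so the lattice condition holds.

Let $\mathcal{U}$ consist of all $n_i^A$ and all $n_i^A(1-n_k^B)$, where $(i,k)$ is an ordered pair of neighbors. These functions are increasing, their span contains the $\eta_e$, and the reweighting preserves the form of $\ln w$. The FKG inequality gives (ii).

For an increasing local $g$ one has $\langle g\rangle^\tau_\Lambda\le\langle g\rangle^+_\Lambda$. Hence $\langle g\rangle_\Lambda^+$ decreases as $\Lambda$ grows, and its limit does not depend on the sequence of regions. The limit $\rho^+_\zeta$ maximizes every such $g$ among Gibbs states. Since these functions span all local functions of the spins, $\rho^+_\zeta$ is pure. Likewise, $\rho_\zeta^-$ minimizes every such $g$. This proves (iii), and it shows that the Gibbs state is unique if $\rho_\zeta^+=\rho^-_\zeta$.

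\subsection{The case of strong attraction between like particles: range (II)}
\label{rangeII}

If $J_{AB}>0$, the lattice condition fails for the spins. We establish it for the occupation numbers instead; related properties of the Blume--Capel model are used in Refs.~\cite{gg,gkp}. After exchanging the species if necessary, $H:=(\mu_A-\mu_B)/2\ge0$, and every bond satisfies
\begin{equation}
a_A\ge a_B\,,\qquad a_Aa_B\ge b_e^2\,,\qquad a_A+a_B\ge4\,.
\label{bondcond}
\end{equation}
Let $\mathcal{U}$ consist of $n_in_k$ and $\sigma_i\sigma_k$ for all bonds, so that $\eta_e=(n_in_k-\sigma_i\sigma_k)/2$. The reweighting makes $a_A$ and $a_B$ bond dependent, but it preserves Eq.~(\ref{bondcond}).

Write $\sigma_i=n_is_i$, with a dummy sign $s_i$ on empty sites. Up to single-site factors, the weight of $n=\{n_i\}$ is $\exp\Psi(y(n))$, where
\begin{equation}
\Psi(y)=\ln\sum_s\prod_ie^{y_i\beta Hs_i}\prod_{e=\langle ik\rangle}W_e(s_i,s_k)^{y_e}\,,
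\label{psi}
\end{equation}
$y_i(n)=n_i$, and $y_e(n)=n_in_k$. By Eq.~(\ref{bondcond}), $\ln W_e$ has nonnegative coefficients in $s_is_k$ and in $s_i+s_k$. The Griffiths inequalities thus make all mixed second derivatives of $\Psi$ nonnegative for $y\ge0$, i.e., $\Psi$ is supermodular. Furthermore,
\begin{equation}
\fl\qquad W_e=\frac{a_A+a_B+2b_e}{4}+\frac{a_A-a_B}{4}(s_i+s_k)
+\frac{a_A+a_B-2b_e}{4}\,s_is_k
\label{expand}
\end{equation}
has nonnegative coefficients and a constant term of at least $1$. Raising $y_e$ from $0$ to $1$ therefore changes $\Psi$ by $\ln\langle W_e\rangle\ge0$.

Now $y(n\wedge n')=y(n)\wedge y(n')$, while $y(n\vee n')$ is obtained from $y(n)\vee y(n')$ by raising some bond variables. The weights of $n$ thus obey the lattice condition. For $u,v\in\mathcal{U}$,
\begin{equation}
\mathrm{Cov}(u,v)=\langle\mathrm{Cov}(u,v\,|\,n)\rangle
+\mathrm{Cov}\big(\langle u|n\rangle,\langle v|n\rangle\big)\,.
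\end{equation}
By the Griffiths inequalities the first term is nonnegative and the conditional averages increase with $n$. By the FKG inequality the second term is then nonnegative, too. This proves (ii).

For (iii), let the mixture be symmetric and let $g$ be a monomial in the $\sigma_i$. We include in Eq.~(\ref{psi}) the bonds to occupied exterior sites $k$, with $s_k=\tau_k$ and $y_e=n_i|\tau_k|$. For $\tau\ge0$ the preceding argument gives the lattice condition jointly in $(n,\tau)$, and $\langle g|n\rangle^\tau$ increases in both variables. For every $\tau$ it follows that $\langle g\rangle_\Lambda^{|\tau|}\le\langle g\rangle_\Lambda^+$.

The last of the Griffiths inequalities gives $\langle g|n\rangle^\tau\le\langle g|n\rangle^{|\tau|}$, and also $\partial(\Psi^\tau-\Psi^{|\tau|})/\partial y_e\le0$. The distribution of $n$ for $\tau$ thus has a decreasing density with respect to that for $|\tau|$. The FKG inequality yields
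\begin{equation}
\langle g\rangle_\Lambda^\tau\le\langle g\rangle_\Lambda^{|\tau|}\le\langle g\rangle_\Lambda^+\,.
\end{equation}
Monomials span the local functions of the spins, so (iii) follows for $\rho^+_\zeta$ as in range (I). The state $\rho^-_\zeta$ is its mirror image.

\section{The case of a quenched disordered substrate: $0<q<1$}
\label{quenched}

\subsection{The free energy cost of a catalytic bond}

In the state $\rho$, making $e$ catalytic costs the free energy $-k_BT\ln\rho(\eta_e=0)$. For a metastate $\nu$ we define
\begin{equation}
\pi_e(\zeta)=\exp\E_\nu[\ln\rho(\eta_e=0)\,|\,\zeta]\,,
\label{pi}
\end{equation}
which equals $1$ if $\zeta_e=1$.

\medskip\noindent
\textbf{(iv)} \textit{For arbitrary couplings, $\pi_e$ is the same for all metastates.}

\medskip
This is the Aizenman--Wehr step \cite{aw}. Instead of their central limit theorem we use a tilt of the disorder of order $1/L$, in the spirit of Ref.~\cite{chatterjee18}.

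Let $\nu,\nu'$ be two metastates. Let $d_e$ be the difference of their functions $\ln\pi_e$, evaluated at $\zeta_e=0$. It is a bounded function of the remaining bonds. For $R\subset\mathcal{B}_L$, let $\{\eta_R=0\}$ be the event that $\eta$ vanishes on $R$, and put
\begin{equation}
G_\nu(R)=\E_\nu[\ln\rho(\eta_R=0)\,|\,\zeta=0\textrm{ on }\mathcal{B}_L]\,.
\end{equation}
The probability $\rho(\eta_R=0)$ is an average over $\tau$ of the ratio of the partition functions with and without catalytic bonds on $R$. By Eq.~(\ref{surface}), its logarithm is within $CL$ of the value for $\tau=0$. Therefore $G=G_\nu-G_{\nu'}$ obeys
\begin{equation}
|G(R)|\le CL\qquad\textrm{for all }R\subset\mathcal{B}_L\,.
\label{Gbound}
\end{equation}
For $e\notin R$, applying Eq.~(\ref{covariance}) to the bonds of $R$ one after another gives
\begin{equation}
G(R\cup\{e\})-G(R)=\E[d_e\,|\,\zeta=\one_R\textrm{ on }\mathcal{B}_L]\,.
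\label{increment}
\end{equation}
We now regard $G$ as a function of $\zeta$, with $R$ the set of catalytic bonds in $\mathcal{B}_L$.

Let $v=\sqrt{q(1-q)}$. The products $\chi_S=\prod_{e\in S}[(\zeta_e-q)/v]$ over finite sets $S$ form an orthonormal basis. Suppose that $d_e\ne0$. Then there is a finite set $S\ni e$ for which $Y=d_e\chi_{S\setminus\{e\}}$ has a mean $\gamma\ne0$. Choose $N\ge cL^2$ disjoint $\Gamma$-translates $S_1,\dots,S_N$ of $S$ in $\mathcal{B}_L$, and let $Y_l$ be the corresponding translates of $Y$. Fix $K>0$, and for $0\le x\le K/\sqrt N$ put
\begin{equation}
D=\prod_{l=1}^N(1+x\chi_{S_l})\,,\qquad\phi(x)=\E[GD]\,.
\end{equation}
For large $L$, $D$ is a probability density. Hence $|\phi(x)|\le CL$, with $C$ independent of $K$. If $D_l$ denotes $D$ without its $l$-th factor, Eq.~(\ref{increment}) gives
\begin{equation}
\phi'(x)=\sum_l\E[G\chi_{S_l}D_l]=v\sum_l\E[Y_lD_l]\,.
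\end{equation}

We have $\E D_l^2\le(1+x^2)^N\le e^{K^2}$. Approximate $Y$ within $\delta$ in the $L^2$ norm by a local function with the same mean. This changes $\E[Y_lD_l]$ by at most $\delta e^{K^2/2}$. For the local function the average is $\gamma+O(x)$, because all but a bounded number of factors of $D_l$ are independent of it and have mean $1$. Letting $L\to\infty$ and then $\delta\to0$, we obtain $\phi'(x)/N\to v\gamma$ uniformly in $x$. Thus for large $L$
\begin{equation}
|\phi(K/\sqrt N)-\phi(0)|\ge\frac12\,v|\gamma|K\sqrt N\,.
\end{equation}
If $K$ is large enough, this contradicts $|\phi|\le CL$. Hence $d_e=0$, which is (iv).

\subsection{The statistics of unlike pairs}

Statement (iv) concerns only an averaged logarithm. On a given substrate, $\rho(\eta_e=0)$ could still vary from state to state. We now exclude this.

\medskip\noindent
\textbf{(v)} \textit{Under (I) or (II), every metastate satisfies $\rho(\eta_e=0)=\pi_e(\zeta)$ almost surely.}

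\medskip
By (iv), any such variation would lower the mean density of unlike pairs. We show that the lowest possible density is reached without variation. Positive correlations have been used in a related way to exclude glassy order in random-field ferromagnets \cite{krz,chatterjee15}.

Fix $e$ and put $f=1-\eta_e$. Let $\mathcal{U}_0$ contain one member of each $\Gamma$-orbit of $\mathcal{U}$, and let $U=\sum_{u\in\mathcal{U}_0}u$. For $s>0$, statement (i) provides a metastate $\nu_s$ which attains $h(f+sU)$. Let $\nu_*$ be a limit point of $\nu_s$ as $s\to0$. Since $U$ is bounded, $\E_{\nu_*}\rho(f)=h(f)$.

Draw $\rho$ and $\rho'$ from $\nu_*$, independently given $\zeta$. Split $U_L=U'+U''$, where $U'$ collects the terms $u$ with $\rho(u)\ge\rho'(u)$. Equation~(\ref{jensen}) holds for every splitting with the same constant, so it applies to this random one. Together with Eq.~(\ref{supermodular}) it gives
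\begin{eqnarray}
\rho(\epsilon f_L+\epsilon sU')+\rho'(\epsilon f_L+\epsilon sU'')\nonumber\\
\qquad\le\ln\langle e^{\epsilon f_L+\epsilon sU_L}\rangle_L
+\ln\langle e^{\epsilon f_L}\rangle_L+CL\,.
\end{eqnarray}
We average, divide by $\epsilon N_L$, and use Eq.~(\ref{tangent}):
\begin{equation}
2h(f)+s\sum_{u\in\mathcal{U}_0}\E\max\{\rho(u),\rho'(u)\}\le h(f+sU)+h(f)\,.
\end{equation}
By the choice of $\nu_s$, $h(f+sU)\le h(f)+s\,\E_{\nu_s}\rho(U)$. We cancel $2h(f)$, divide by $s$, and let $s\to0$ along the sequence which defines $\nu_*$. The result is
\begin{equation}
\fl\qquad\sum_{u\in\mathcal{U}_0}\E\max\{\rho(u),\rho'(u)\}
\le\E_{\nu_*}\rho(U)=\sum_{u\in\mathcal{U}_0}\E\,\frac{\rho(u)+\rho'(u)}{2}\,.
\end{equation}
Therefore $\rho(u)=\rho'(u)$ almost surely for all $u\in\mathcal{U}$. Under $\nu_*$ the number $\rho(f)$ is thus a function of $\zeta$ alone, and by Eq.~(\ref{pi}) this function is $\pi_e$. In particular, $h(f)=\E\pi_e$.

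For an arbitrary metastate $\nu$, statement (iv) and Jensen's inequality now give
\begin{equation}
\E\pi_e=\E\exp\E_\nu[\ln\rho(f)\,|\,\zeta]\le\E_\nu\rho(f)\le h(f)=\E\pi_e\,.
\end{equation}
Equality in Jensen's inequality forces $\rho(f)=\pi_e(\zeta)$, which proves (v).

\subsection{Reconstruction of the monolayer from its unlike pairs}

A bond with $\eta_e=0$ may carry a like pair or touch an empty site, so $\eta$ does not determine $\sigma$. Nevertheless, the distribution of $\eta$ determines a Gibbs state up to symmetry. Let $\mathcal{A}_m$ be the event that each corner of $\Lambda_m$ forms an unlike pair with both of its neighbors in $\Lambda_m$.

\medskip\noindent
\textbf{(vi)} \textit{Let the couplings be arbitrary, let $4\le m\le L$, and let $\zeta=0$ on $\mathcal{B}_L$. Suppose that two Gibbs states $\rho,\rho'$ for $\zeta$ give the same distribution to $\{\eta_e\}_{e\in\mathcal{B}_L}$. Then}
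\begin{equation}
\rho(\one_{\mathcal{A}_m}Fg)=\rho'(\one_{\mathcal{A}_m}Fg)
\label{reconstruct}
\end{equation}
\textit{for every function $F$ of these $\eta_e$ and every function $g$ of the spins in $\Lambda_m$. For a symmetric mixture $g$ is required to be even.}

\medskip
The $\eta_e$ with $e\in\mathcal{B}_m$ can be absorbed into $g$, so we may assume that $F$ does not depend on them. Then $F$ does not involve the spins in $\Lambda_{m-1}$. For a configuration $\omega$ on $\Lambda_m$, let $\partial\omega$ be its restriction to the rim $\Lambda_m\setminus\Lambda_{m-1}$, and let $w(\omega)>0$ be its weight (\ref{weight}) within $\Lambda_m$. The Gibbs property in $\Lambda_{m-1}$ implies
\begin{equation}
(\rho-\rho')\big(F\,\one\{\sigma=\omega\textrm{ on }\Lambda_m\}\big)
=\lambda(\partial\omega)\,w(\omega)
\label{lambda}
\end{equation}
for some function $\lambda$ of the rim. It suffices to show, for all rims $\xi$ in $\mathcal{A}_m$, that $\lambda(\xi)+\lambda(-\xi)=0$ in the symmetric case and that $\lambda(\pm\xi)=0$ in the asymmetric case.

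Given such a rim, we first fill the ring $\Lambda_{m-1}\setminus\Lambda_{m-2}$. A ring site next to an occupied rim site receives the opposite species. This rule is consistent at the four corners of the ring, whose two rim neighbors hold the same species on $\mathcal{A}_m$. Starting from a corner we then walk around the ring, and we give each remaining site the species opposite to that of its predecessor.

Next we fill $\Lambda_{m-2}$ with stripes, $\omega_{(x,y)}=(-1)^x$, and call the result $\omega^0$. Emptying the site $(0,0)$ gives $\omega^1$, and emptying both $(0,0)$ and $(0,1)$ gives $\omega^2$. Each $\omega\in\{\omega^0,\omega^1,\omega^2\}$ has three properties:
\begin{itemize}
\item[(a)] every particle has an unlike neighbor in $\Lambda_m$;
\item[(b)] the occupied sites form a connected set;
\item[(c)] every empty site of $\Lambda_{m-1}$ has neighbors of both species.
\end{itemize}

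Let $\sigma$ have the same values of $\eta$ on $\mathcal{B}_m$ as $\omega$. By (a), all sites occupied in $\omega$ are occupied in $\sigma$. On bonds between them $\sigma_i\sigma_k=1-2\eta_e$, so by (b) $\sigma=\pm\omega$ on these sites, with a single sign. By (c), the empty sites of $\Lambda_{m-1}$ remain empty. Up to the sign, $\sigma$ can thus differ from $\omega$ only by additional particles on the rim. Since $\rho$ and $\rho'$ agree on functions of $\eta$, summing Eq.~(\ref{lambda}) over these $\sigma$ yields
\begin{equation}
\fl\quad\lambda(\xi)w(\omega)+\lambda(-\xi)w(-\omega)
+\sum_{\tilde\omega}\big[\lambda(\partial\tilde\omega)w(\tilde\omega)
+\lambda(-\partial\tilde\omega)w(-\tilde\omega)\big]=0\,,
\label{triangular}
\end{equation}
where each $\partial\tilde\omega$ lies in $\mathcal{A}_m$ and has fewer empty sites than $\xi$.

We proceed by induction on the number of empty sites of $\xi$. In the symmetric case $w$ is even, so the sum in Eq.~(\ref{triangular}) vanishes and $\lambda(\xi)+\lambda(-\xi)=0$. In the asymmetric case the sum also vanishes, and
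\begin{equation}
\lambda(\xi)\,e^{r_l}+\lambda(-\xi)=0\,,\qquad
r_l=\ln\frac{w(\omega^l)}{w(-\omega^l)}\,,\quad l=0,1,2\,.
\end{equation}
Passing from $\omega^0$ to $\omega^1$ removes one $A$ and two $A-A$ bonds. Passing to $\omega^2$ removes two $A$'s and three $A-A$ bonds. Unlike pairs cancel in $r_l$, so that
\begin{eqnarray}
r_0-r_1=\beta\,[(\mu_A-\mu_B)+2(J_A-J_B)]\,,\nonumber\\
r_0-r_2=\beta\,[2(\mu_A-\mu_B)+3(J_A-J_B)]\,.
\end{eqnarray}
Both differences vanish only for a symmetric mixture. Hence two of the three equations are independent, and $\lambda(\pm\xi)=0$. This proves (vi).

\subsection{Classification of the equilibrium states}

Draw $\rho$ and $\rho'$ from two metastates, independently given $\zeta$. The pair again transforms according to Eq.~(\ref{covariance}). Consider the event that $\zeta=0$ on $\mathcal{B}_L$, and let $R=\{e_1,\dots,e_r\}\subset\mathcal{B}_L$. By successive conditioning, Eq.~(\ref{covariance}), and (v),
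\begin{equation}
\rho(\eta_R=0)=\prod_{l=1}^r\pi_{e_l}\big(\zeta+\one_{\{e_1,\dots,e_{l-1}\}}\big)
=\rho'(\eta_R=0)
\end{equation}
almost surely. By inclusion and exclusion, the hypothesis of (vi) holds.

Let $g$ depend on the spins in $\Lambda_{m_0}$, $m_0\ge4$, and let it be even if the mixture is symmetric. Put $\mathcal{A}=\bigcup_{m=m_0}^L\mathcal{A}_m$. We decompose $\mathcal{A}$ according to the smallest $m$ for which $\mathcal{A}_m$ occurs. This decomposition depends only on $\eta$, so Eq.~(\ref{reconstruct}) gives
\begin{equation}
\rho(\one_{\mathcal{A}}\,g\,|\,\eta_R=0)=\rho'(\one_{\mathcal{A}}\,g\,|\,\eta_R=0)
\qquad\textrm{for all }R\subset\mathcal{B}_L\,.
\end{equation}
By Eq.~(\ref{covariance}), it follows that $\rho(\one_{\mathcal{A}}\,g)=\rho'(\one_{\mathcal{A}}\,g)$ almost surely, whatever the catalytic bonds in $\mathcal{B}_L$ are.

It remains to remove $\one_{\mathcal{A}}$. For $m=5,10,15,\dots$ the $5\times5$ blocks centered at the corners of $\Lambda_m$ are disjoint. Almost surely, the eight bonds involved in $\mathcal{A}_m$ are inert for infinitely many of these $m$. For each such $m$, the event $\mathcal{A}_m$ has probability at least $c$ given all spins outside its four blocks: place the three required particles in each block and leave the rest of it empty. Thus $\rho(\mathcal{A})$ and $\rho'(\mathcal{A})$ tend to $1$ as $L\to\infty$, and $\rho(g)=\rho'(g)$ almost surely.

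Consequently, all metastates give the same average to a local observable $X$, taken to be even in the symmetric case. By (i), $h(X)=-h(-X)$, so all $\Gamma$-invariant periodic states agree on $X$. Any two periodic states have a common $\Gamma$. This proves the first part of (A). In range (I), $\rho^+_\zeta$ and $\rho^-_\zeta$ define periodic states by (iii). For an asymmetric mixture they therefore coincide, which proves the second part of (A).

For a symmetric mixture, the symmetrization of $P(\cdot\,|\zeta)$ under $\sigma\to-\sigma$ equals $(\rho^+_\zeta+\rho^-_\zeta)/2$. The decomposition of a Gibbs state into pure states is unique \cite{georgii}, so Eq.~(\ref{mixture}) holds with some $p(\zeta)$. By ergodicity, the event $\rho^+_\zeta\ne\rho^-_\zeta$ has probability $0$ or $1$. In the first case $p$ is arbitrary. In the second it is unique and $\Gamma$-invariant, and hence constant. This proves (B).

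For (C), Eq.~(\ref{jensen}) gives
\begin{equation}
\pm\frac{\langle X_L\rangle^\tau_{\Lambda_L}}{N_L}
\le\frac{\ln\langle e^{\pm\epsilon X_L}\rangle_L}{\epsilon N_L}+CL^{-1/2}
\label{selfav}
\end{equation}
for all $\tau$. The mean of the first term on the right tends to $h(\pm X)=\pm P(X)$. Equation~(\ref{finite_energy}) also holds after reweighting, so changing one $\zeta_e$ changes the logarithm by at most $C$. By the bounded-differences inequality \cite{mcdiarmid}, this term deviates from its mean by more than $\delta$ with probability at most $2e^{-c\delta^2L}$. The Borel--Cantelli lemma gives the asserted convergence.

Finally, let the parameters converge to a point covered by the theorem. Any weak limit of corresponding $\Gamma$-invariant periodic states is a periodic state at that point, because the finite-volume distributions and the distribution of $\zeta$ depend continuously on the parameters. By compactness, the averages of $X$ converge to $P(X)$. This completes the proof of (C).

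\section{Phase diagram of the symmetric mixture}
\label{diagram}

For the square lattice, the variables of Ref.~\cite{pdo} are
\begin{equation}
J_0=\frac{j-J_{AB}}{2}\,,\qquad\kappa_0=\frac{j+J_{AB}}{j-J_{AB}}\,,\qquad
t=\frac{k_BT}{4J_0}\,.
\end{equation}
For $J_0>0$ the theorem covers all $t$ if $|\kappa_0|\le1$, and $t\le(1+\kappa_0)/(4\ln2)$ if $\kappa_0>1$. For $\kappa_0=3$ this is $t\le1/\ln2\simeq1.44$. It includes the whole range $t\le1$ analyzed in Ref.~\cite{pdo} for this value of $\kappa_0$.

In these ranges the coverage $Q=P(n_0)$ is a continuous function of $\mu$ and $T$. There is no line of triple points, and hence no tricritical point terminating it and no quadruple point. There is also no jump between two mixed phases. Sublattice ordering does not occur, so the upper bound on the catalyst density which Ref.~\cite{pdo} infers from it does not carry over to quenched substrates.

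The absence of the jump is due to the quenching. For $j>\max\{0,J_{AB}\}$ and $\mu=-2j$, the inert substrate has three uniform ground states. Boundaries between them cost $j/2$ or $j-J_{AB}$ per bond, and annealed catalytic bonds only increase the latter cost. For these systems Pirogov--Sinai theory \cite{ps} does yield a line of triple points at low $T$.

Demixing, on the other hand, survives the quenching. We show this for $M=\E\rho^+_\zeta(\sigma_0)$, under (I) or (II), with the percolation comparison of Ref.~\cite{accn}; see also Ref.~\cite{haggstrom}. Given $n$, the signs form an Ising ferromagnet. With $a=e^{\beta j}$, its random-cluster representation lies between independent bond percolation processes on the occupied sites with densities $(a-b_e)/(a+b_e)$ and $1-b_e/a$ \cite{grimmett}. Averaged over $\zeta$, these densities are
\begin{equation}
p_-=q+(1-q)\tanh(\beta J_0)\,,\qquad p_+=1-(1-q)\,e^{-2\beta J_0}\,.
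\end{equation}
Independent bonds on $\mathbb{Z}^2$ percolate if and only if their density exceeds $1/2$ \cite{kesten}. If $p_+\le1/2$, all odd monomials therefore have zero average in $\rho^+_\zeta$. Then $\rho^+_\zeta=\rho^-_\zeta$, and the monolayer is mixed for every $\mu$.

Now let $p_->1/2$ and put $\mathfrak{f}=e^{\beta\mu}$. In Eq.~(\ref{expand}) all coefficients are nonnegative and the constant term is at least $1/2$. Given all other occupation numbers, the odds for $n_i=1$ are thus at least $2\mathfrak{f}/2^4$. Hence $n$ dominates independent occupation with density $\mathfrak{f}/(8+\mathfrak{f})$. For the latter, the bonds with two occupied ends form a finitely dependent field. As $\mathfrak{f}\to\infty$, this field dominates independent bonds with a density tending to $1$ \cite{lss}. Thus $M>0$ for large $\mu$, and exactly two periodic pure phases coexist. For $J_0=0$, e.g., for non-interacting particles, the two criteria meet: the monolayer demixes at large $\mu$ if and only if $q>1/2$.

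\section{Summary}
\label{summary}

We have determined the periodic equilibrium states of a reactive binary monolayer on a square lattice with quenched catalytic bonds, for every density $0<q<1$ and for couplings in the ranges (I) and (II). The only possible coexistence is that of an $A$-rich phase with its mirror image, and it requires an exactly symmetric mixture. The first-order condensation of the annealed model is absent, and so are staggered phases. In range (I), any difference between $J_A$ and $J_B$ removes the coexistence of $A$-rich and $B$-rich phases, however the chemical potentials are tuned.

Conditions (I) and (II) enter the proof only through the statements (ii) and (iii). We have not treated a symmetric mixture with $0<J_{AB}\le j$ at $k_BT>j/\ln2$, dominant $A-B$ attraction, or $A-B$ attraction combined with $(J_A-J_B)(\mu_A-\mu_B)<0$. Non-periodic interface states are excluded only for asymmetric mixtures in range (I). We have also not shown that $M$ vanishes continuously at the demixing transition. Finally, the argument gives no estimate of the substrate size beyond which the rounding becomes visible. We expect this size to be very large if $q$ or $T$ is small.

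\end{document}
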